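\documentclass[11pt]{amsart}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title[Free automorphisms in higher dimensions]{Free automorphisms of positive entropy on Calabi--Yau varieties of every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct, in every even dimension, a simply connected projective manifold with a fixed point free automorphism of positive entropy, no iterate of which preserves a rational fibration. In dimension four it is a Calabi--Yau manifold. We also construct Calabi--Yau manifolds of every dimension at least two with a fixed point free automorphism of positive entropy. These examples address a question of Oguiso.
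\end{abstract}

\maketitle

\section{Introduction}

All varieties in this paper are complex and projective.

Let $f$ be an automorphism of a smooth variety $X$ of dimension $d\ge 2$. We write $d_p(f)$ for the spectral radius of $f^*$ on $H^{p,p}(X)$. By the theorems of Gromov and Yomdin, the topological entropy of $f$ equals $\max_p\log d_p(f)$. It is positive exactly when $d_1(f)>1$. An automorphism of a variety is {\it free} if it has no fixed point.

Oguiso \cite{Og1} proved that a compact K\"ahler surface with a free automorphism of positive entropy is birational to a projective K3 surface. He also constructed such an automorphism, which turned out to go back to Cayley (see \cite{FGGL}). Products then give examples in all dimensions, and he asked for less trivial ones (\cite{Og1}, Remark 4.4):

\begin{question}\label{question}
In dimension greater than two, are there free automorphisms of positive entropy ``which do not come from lower dimensional pieces''?
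\end{question}

One can ask for irreducibility of the map or of the manifold. For the map, the standard notion is due to Zhang \cite{Zh}. We call $f$ {\it primitive} if there is no dominant rational map $\pi:X\dashrightarrow B$ with $0<\dim B<d$ such that $\pi\circ f=f_B\circ\pi$ for a rational self-map $f_B$ of $B$. We call $f$ {\it strongly primitive} if $f^k$ is primitive for every $k\ge1$. This excludes maps which merely permute the factors of a product.

For the manifold, a natural condition is to be a {\it Calabi--Yau manifold}: $X$ is simply connected, $K_X$ is trivial, and $H^0(\Omega^p_X)=0$ for $0<p<d$. More generally, a {\it minimal Calabi--Yau variety} is a $\Q$-factorial terminal variety $V$ with $K_V\equiv0$ and $H^1({\mathcal O}_V)=0$.

Finally, $(X,f)$ is a {\it Kummer example} if it is birationally conjugate to the automorphism of $A/G$ induced by $\varphi$. Here $A$ is an abelian variety, $G$ is a finite group of automorphisms of the variety $A$, and $\varphi$ is an automorphism of $A$ normalizing $G$.

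Put $\eps:=2+\sqrt3$. Our main result is the following.

\begin{theorem}\label{main}
(1) Let $f$ be a free, strongly primitive automorphism of positive entropy of a smooth variety $X$. Then $X$ is birational to a minimal Calabi--Yau variety, and $(X,f)$ is not a Kummer example.

(2) For every even $d\ge2$, there is a simply connected smooth variety $X$ of dimension $d$ with a free, strongly primitive automorphism of entropy $\frac d2\log\eps$. For $d=4$, one can take $X$ to be a Calabi--Yau manifold.

(3) For every $d\ge2$, there is a Calabi--Yau manifold of dimension $d$ with a free automorphism of entropy $\log\eps$.
\end{theorem}

Thus Question \ref{question} has a positive answer in every dimension in the second sense, and in every even dimension in the first sense. We do not decide whether a free strongly primitive automorphism of positive entropy exists in odd dimension; see Remark \ref{odd}.

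Part (1) is proved in Section 2. It follows quickly from Zhang's reduction \cite{Zh} and the recent proof of the abundance conjecture. The main content is in (2) and (3), whose proofs do not use abundance.

The closest earlier result is again due to Oguiso \cite{Og2}. He found primitive automorphisms of positive entropy on rational manifolds and on Calabi--Yau manifolds of every even dimension, with no condition on fixed points. Three-dimensional examples were found by Oguiso and Truong \cite{OT}. By (1), neither rational manifolds nor Kummer examples such as those of \cite{OT} can give (2).

The examples in (2) are resolutions of quotients $S^n/G$, where $S$ is a K3 surface and the finite group $G$ permutes the factors transitively. Transitivity gives primitivity. Freeness requires every element of a coset of $G$ to act without fixed points. For $n\not\equiv2\pmod 4$, we arrange that every element of the coset preserves some factor and acts freely on it. Cosets of permutations which all have a fixed point are familiar from the theory of exceptional covers \cite{FGS}.

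For $n=2$ the coset must contain an element exchanging the factors, and this brings in the square of a surface automorphism. But the square of a free automorphism of a K3 surface is symplectic, so it is never free. We therefore need a new K3 surface. It carries an automorphism $g$ and a commuting involution $\iota$ such that both $g$ and $\iota g^2$ are free (Theorem \ref{k3}). A specialization of this surface is the starting point for (3).

The lattices are prepared in Section 3 and the surfaces are constructed in Section 4. The method of gluing isometries and applying the Torelli theorem is that of \cite{Mc}, \cite{Og1}, \cite{OY}. We prove (2) in Section 5 and (3) in Section 6.

We use the following standard facts. If an automorphism $f$ of a smooth variety has finitely many fixed points, then its Lefschetz number $L(f)=\sum(-1)^k\tr f^*|H^k(X,\Q)$ counts them with positive multiplicities. The numbers $d_p$ are unchanged under generically finite dominant equivariant rational maps, and $d_p(f\times f')=\max_{i+j=p}d_i(f)d_j(f')$ (\cite{DN}). We also need a theorem of Armstrong \cite{Ar}:

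\begin{theorem}\label{armstrong}
Let a group act properly discontinuously on a simply connected manifold. If the group is generated by elements having fixed points, then the quotient is simply connected.
\end{theorem}

\section{Manifolds with a free strongly primitive automorphism}

This section contains the proof of Theorem \ref{main} (1). The first lemma is an argument of Koll\'ar and Szab\'o (\cite{RY}, Appendix). It shows in particular that freeness does not depend on the smooth equivariant model.

\begin{lemma}\label{down}
Let $\varphi$ and $f$ be automorphisms of smooth varieties $W$ and $X$, and let $\pi:W\dashrightarrow X$ be a rational map with $\pi\circ\varphi=f\circ\pi$. If $\varphi$ has a fixed point, then so does $f$.
\end{lemma}

\begin{proof}
We use induction on $\dim W$, the case of a point being clear. Blow up a fixed point. The exceptional divisor is a projective space, so the automorphism induced on it has a fixed point. The map $\pi$ is defined at the generic point of this divisor, and the induction hypothesis applies to the restriction.
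\end{proof}

\begin{lemma}\label{kummer}
A strongly primitive Kummer example $(X,f)$ of positive entropy has a fixed point.
\end{lemma}

\begin{proof}
Let $A$, $G$, $\varphi$ be as in the Introduction, and let $\varphi_0$ be the linear part of $\varphi$. By Lemma \ref{down}, it suffices to find a fixed point of $\varphi$. If there is none, then $\varphi_0-1$ is not surjective. Choose $k\ge1$ such that $\varphi^k$ centralizes $G$, and put $B=(\varphi_0^k-1)A$. This is a proper abelian subvariety, stable under the linear parts of $G$. It is nonzero, since a translation has entropy zero. Then $A/G\to(A/B)/G$ shows that $f^k$ is not primitive, a contradiction.
\end{proof}

We now prove Theorem \ref{main} (1), following \cite{Zh}. The maximal rationally connected fibration is equivariant, so $X$ is either rationally connected or not uniruled. In the first case $H^i({\mathcal O}_X)=0$ for $i>0$, and the holomorphic Lefschetz formula gives a fixed point.

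Hence $X$ is not uniruled, and $K_X$ is pseudo-effective by \cite{BDPP}. Every smooth variety with pseudo-effective canonical class has a good minimal model. This is a theorem of OpenAI; see \cite{HJL}, Theorem 1.1. The Iitaka fibration is equivariant and $f$ has infinite order, so $\kappa(X)=0$.

By \cite{Ka}, Theorem 1, the Albanese map is then surjective with connected fibers. By primitivity it is constant or birational, and the second case is excluded by Lemma \ref{kummer}. So a $\Q$-factorial terminal minimal model of $X$ is a minimal Calabi--Yau variety. Together with Lemma \ref{kummer}, this proves (1).

\section{Lattices arising from the unit $2+\sqrt3$}

A {\it root} is a lattice vector of square $-2$. We start from three even lattices:
\begin{itemize}
\item $N=\Z[\sqrt3]$, with $(u+v\sqrt3)\cdot(u'+v'\sqrt3)=6vv'-2uu'$;
\item $D_6=\{x\in\Z^6\mid\sum x_i\text{ is even}\}$, with $x\cdot x'=-\sum x_ix_i'$;
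\item the negative definite root lattice $A_2$.
\end{itemize}
Their discriminant groups have orders $12$, $4$ and $3$. Let $e_1,\dots,e_6$ be the standard basis of $\Z^6$ and put $s=\frac12\sum e_i$. Choose $w\in A_2^*$ with $w^2=-2/3$. The vectors
$$v_1=\bigl(\tfrac12,\,s,\,0\bigr),\qquad v_2=\bigl(\tfrac{\sqrt3}2,\,s-e_1,\,0\bigr),\qquad v_3=\bigl(\tfrac{\sqrt3}3,\,0,\,w\bigr)$$
lie in the dual of $E_0:=N\oplus D_6\oplus A_2$, and
$$v_1^2=-2,\quad v_2^2=v_3^2=0,\quad v_1\cdot v_2=-1,\quad v_1\cdot v_3=0,\quad v_2\cdot v_3=1.$$
So $E:=E_0+\Z v_1+\Z v_2+\Z v_3$ is an even overlattice of $E_0$ of index $12$. It is therefore unimodular, of signature $(1,9)$.

Let $J(x_1,\dots,x_6)=(-x_2,x_1,-x_4,x_3,-x_6,x_5)$. Since $\eps$ has norm $1$, multiplication by $\eps$ is an isometry of $N$. Consider the isometry
$$a:=\eps\oplus J\oplus(-1)$$
of $E_0$. Modulo $E_0$ we have $av_1\equiv v_2$, $av_2\equiv v_1$ and $av_3\equiv-v_3$. Hence $a$ is an isometry of $E$, and
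\begin{equation}\label{traces}
\tr a=4+0-2=2,\qquad\tr a^2=14-6+2=10.
\end{equation}

Put $t_j=(\eps/2,\,s-e_{2j},\,0)$ for $j=1,2,3$, and $t_4=v_1$. These vectors lie in $E$. The vectors $r_i:=(a-1)t_i$ are
\begin{align*}
r_1&=\bigl(\tfrac{5+3\sqrt3}2,\,(0,1,-1,0,-1,0),\,0\bigr),\\
r_2&=\bigl(\tfrac{5+3\sqrt3}2,\,(-1,0,0,1,-1,0),\,0\bigr),\\
r_3&=\bigl(\tfrac{5+3\sqrt3}2,\,(-1,0,-1,0,0,1),\,0\bigr),\\
r_4&=\bigl(\tfrac{1+\sqrt3}2,\,(-1,0,-1,0,-1,0),\,0\bigr).
\end{align*}
From these expressions one finds
\begin{equation}\label{gram}
r_i\cdot r_j=-2\delta_{ij},\qquad
(t_i\cdot r_j)_{i,j}=\begin{pmatrix}1&0&0&2\\0&1&0&2\\0&0&1&2\\-2&-2&-2&1\end{pmatrix}.
\end{equation}
In particular, the $r_i$ are linearly independent in $E/2E$. Let
$$b(x):=x+\sum_{i=1}^4(x\cdot r_i)\,r_i$$
be the product of the four commuting reflections in the $r_i$. Then $b^2=1$ and $\tr b=2$.

\begin{lemma}\label{modtwo}
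(1) $a\equiv b\pmod{2E}$.

(2) Let $p\in E$ be a root with $p\equiv r_i\pmod{2E}$ for some $i$. Then the component of $p$ in $N\otimes\Q$ has positive square.
\end{lemma}

\begin{proof}
The operator $\frac12(a+a^{-1})=2\oplus0\oplus(-1)$ preserves $E_0$. Modulo $E_0$ it sends $v_1$, $v_2$, $v_3$ to $0$, $0$, $-v_3$, so it preserves $E$. Hence $a\equiv a^{-1}\pmod{2E}$. It follows that the endomorphism $\nu=a-1$ of $E/2E$ is self-adjoint and satisfies $\nu^2=0$.

As $A_2$ has odd discriminant, $A_2/2A_2$ is a nondegenerate plane in $E/2E$. It is killed by $\nu$. So $\nu$ preserves its orthogonal complement, of dimension $8$, and has rank at most $4$. Thus $r_1,\dots,r_4$ form a basis of the image of $\nu$. Write $\nu x=\sum c_ir_i$. By (\ref{gram}), we have modulo $2$
$$c_i=\nu x\cdot t_i=x\cdot\nu t_i=x\cdot r_i.$$
This proves (1).

For a vector of $2E$, the six coordinates of the $D_6$-component are integers of the same parity. Hence the $D_6$-component of $p$, like that of $r_i$, has one odd coordinate in each of the three pairs $(x_{2j-1},x_{2j})$. Its square is at most $-3$. Since $p^2=-2$ and $A_2$ is negative definite, (2) follows.
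\end{proof}

Let $U$ be the even unimodular lattice of signature $(1,1)$. Define
\begin{gather*}
\Lambda:=\{(p,q,u)\in E\times E\times U\mid p\equiv q\pmod{2E}\},\\
(p,q,u)^2:=\tfrac12p^2+\tfrac12q^2+u^2.
\end{gather*}
The map $(x,y,u)\mapsto(x+y,x-y,u)$ is an isometry from $E\oplus E\oplus U$ onto $\Lambda$. So $\Lambda$ is even unimodular of signature $(3,19)$, that is, it is the K3 lattice. By Lemma \ref{modtwo} (1),
$$I(p,q,u):=(p,-q,-u),\qquad F(p,q,u):=(ap,-bq,-u)$$
are commuting isometries of $\Lambda$. By (\ref{traces}),
\begin{equation}\label{lef}
\tr I=-2,\qquad\tr F=2-2-2=-2,\qquad\tr IF^2=10-10-2=-2.
\end{equation}

We embed $N\otimes\R$ in $\Lambda\otimes\R$ through the first factor $E$. Let ${\mathcal C}$ be one of the two components of $\{x\in N\otimes\R\mid x^2>0\}$. It is fixed pointwise by $I$. It is preserved by $F$, because both eigenvalues of $\eps$ on $N$ are positive.

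Put $z:=2(t_4-r_1-r_2-r_3)+r_4$. By (\ref{gram}), $z$ is orthogonal to all the $r_i$, and $z^2=18$. Choose a primitive vector $u_0\in U$ with $u_0^2=-10$. Then
$$\rho_i:=(0,r_i,0)\quad(1\le i\le4),\qquad\zeta:=(0,z,u_0)$$
are five mutually orthogonal vectors of square $-1$ in $\Lambda\otimes\Q$. The vectors $\delta_\pm:=\zeta\pm\rho_4$ are orthogonal roots of $\Lambda$, and
\begin{equation}\label{delta}
I\delta_\pm=-\delta_\pm,\qquad F\delta_\pm=-\delta_\mp.
\end{equation}
Finally, let
$$T:=\{(0,q,u)\in\Lambda\mid q\cdot r_i=0\text{ for all }i\},\qquad T':=T\cap\zeta^\perp.$$
These lattices have signatures $(2,6)$ and $(2,5)$. Both $I$ and $F$ act on them as $-1$.

\begin{proposition}\label{roots}
The only roots of $(T')^\perp\subset\Lambda$ which are orthogonal to some point of ${\mathcal C}$ are $\pm\delta_+$ and $\pm\delta_-$. No root of $T^\perp$ is orthogonal to a point of ${\mathcal C}$.
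\end{proposition}

\begin{proof}
Let $\delta\in(T')^\perp$ be a root orthogonal to $x\in{\mathcal C}$. Write
$$\delta=(p,0,0)+\sum m_i\rho_i+m\zeta,\qquad p\in E,\quad m_i,m\in\Q.$$
As $u_0$ is primitive, $m$ is an integer. So $\sum m_ir_i\in E$. Pairing with $r_i$ gives $2m_i\in\Z$, and the independence of the $r_i$ modulo $2$ then gives $m_i\in\Z$. Since $z\equiv r_4\pmod{2E}$, we have
\begin{gather*}
-\tfrac12p^2+\sum m_i^2+m^2=2,\\
p\equiv m_1r_1+m_2r_2+m_3r_3+(m_4+m)r_4\pmod{2E}.
\end{gather*}
The lattice $E$ is hyperbolic and $p\cdot x=0$. Hence $p=0$, $p^2=-2$ or $p^2=-4$.

If $p^2=-4$, then $m$ and all the $m_i$ vanish. So $p\in2E$ and $p^2\in8\Z$, which is absurd.

If $p^2=-2$, then exactly one of the five integers is nonzero, and it is $\pm1$. So $p\equiv r_i\pmod{2E}$ for some $i$. By Lemma \ref{modtwo} (2), the $N$-component of $p$ has positive square. It cannot be orthogonal to $x$, a contradiction.

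If $p=0$, then $m_1$, $m_2$, $m_3$ and $m_4+m$ are even. This forces $m_1=m_2=m_3=0$ and $m_4,m\in\{\pm1\}$, which proves the first assertion.

The second assertion follows, since $T^\perp\subset(T')^\perp$ and every vector of $T^\perp$ has zero $U$-component.
\end{proof}

\section{K3 surfaces with a free automorphism and a commuting involution}

We use the surjectivity of the period map and the global Torelli theorem in the following form (\cite{BHPV}, Chapter VIII).

Let $\sigma\in\Lambda\otimes\C$ satisfy $\sigma^2=0$ and $\sigma\cdot\overline\sigma>0$. From the set of real vectors of positive square orthogonal to $\sigma$, remove the hyperplanes orthogonal to the roots of $\Lambda\cap\sigma^\perp$. These {\it walls} are locally finite, and a component of what remains is a {\it chamber}. For each chamber there is a marked K3 surface whose $2$-form is $\sigma$ and whose K\"ahler cone is that chamber. Every isometry of $\Lambda$ preserving $\C\sigma$ and the chamber is induced by a unique automorphism.

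\begin{theorem}\label{k3}
(1) There is a K3 surface $S$ with commuting automorphisms $\iota$ and $g$ such that:
\begin{itemize}
\item[(a)] $\iota$ is a free involution acting by $-1$ on the $2$-form, and $d_1(g)=\eps$;
\item[(b)] $g$ and $\iota g^2$ are free;
\item[(c)] there is an ample class $x$ which, for all $k\ge1$, is orthogonal to every class in $H^2(S,\R)$ fixed by $(g^k)^*$.
\end{itemize}

(2) There is a K3 surface $S'$ with commuting automorphisms $\iota'$ and $g'$ such that $\iota'$ is an involution whose fixed locus is a nonempty smooth curve, $g'$ is free, and $d_1(g')=\eps$.
\end{theorem}

\begin{proof}
Choose a period $\sigma\in T\otimes\C$ orthogonal to no nonzero vector of $T$, so that $\Lambda\cap\sigma^\perp=T^\perp$. By Proposition \ref{roots}, the connected set ${\mathcal C}$ lies in one chamber. Let $S$ be the corresponding K3 surface. An integral point $x\in{\mathcal C}$ is an ample class.

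The isometries $I$ and $F$ send $\sigma$ to $-\sigma$ and preserve the chamber. So they are induced by commuting automorphisms $\iota$ and $g$, with $\iota^2=1$ and $d_1(g)=\eps$.

For $k\ge1$, a class fixed by $F^k$ or by $IF^k$ has zero component in $N\otimes\R$, since $\eps^k$ fixes no nonzero vector there. Such a class is orthogonal to $x$. This proves (c), and shows that neither $g^k$ nor $\iota g^k$ preserves a curve. Thus $g$ and $\iota g^2$ have finitely many fixed points. By (\ref{lef}),
$$L(g)=2+\tr F=0,\qquad L(\iota g^2)=2+\tr IF^2=0,$$
which gives (b). The involution $\iota$ acts by $-1$ on the $2$-form, so its fixed locus is empty or a smooth curve. This locus is preserved by $g$, so it is empty. This proves (1).

For (2), choose instead $\sigma\in T'\otimes\C$ with $\Lambda\cap\sigma^\perp=(T')^\perp$. By Proposition \ref{roots}, the only walls meeting ${\mathcal C}$ are $\delta_+^\perp$ and $\delta_-^\perp$, and both contain ${\mathcal C}$. Hence a single chamber contains the vectors
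$$x-t(\delta_++\delta_-)$$
for all $x\in{\mathcal C}$ and all $t>0$ sufficiently small in terms of $x$. Let $S'$ be the corresponding K3 surface. It is projective, as $(T')^\perp$ contains vectors of positive square.

Let $R$ be the product of the reflections in $\delta_+$ and $\delta_-$. By (\ref{delta}), $R$ commutes with $I$ and $F$, the involution $RI$ fixes $\delta_+$ and $\delta_-$, and $RF$ exchanges them. So $RI$ and $RF$ preserve the chamber. They send $\sigma$ to $-\sigma$, and hence are induced by commuting automorphisms $\iota'$ and $g'$, with $d_1(g')=\eps$.

On the plane spanned by $\delta_\pm$, the traces of $I$ and $F$ are $-2$ and $0$. Therefore (\ref{lef}) gives
$$L(\iota')=2+(-2+4)=4,\qquad L(g')=2-2=0.$$
In particular, the fixed locus of $\iota'$ is nonempty. It is a smooth curve, since $\iota'$ acts by $-1$ on the $2$-form.

Suppose that $g'$ preserves an irreducible curve. As in (1), the class of this curve is orthogonal to ${\mathcal C}$. By the Hodge index theorem and adjunction it is a root, so it is $\delta_+$ or $\delta_-$. But $g'$ exchanges these two classes. Hence $g'$ has finitely many fixed points, and $L(g')=0$ shows that it has none.
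\end{proof}

\section{Free strongly primitive automorphisms in even dimensions}

We now prove Theorem \ref{main} (2). Let $(S,\iota,g)$ and $x$ be as in Theorem \ref{k3} (1). We begin with a criterion for primitivity.

\begin{proposition}\label{primitive}
Let $G$ be a finite subgroup of ${\rm Aut}(S)^n\rtimes{\mathfrak S}_n$ which permutes the factors of $S^n$ transitively. Let $X$ be a smooth variety birational to $S^n/G$. Let $f$ be an automorphism of $X$ such that, for some $k\ge1$, $f^k$ is induced by $g^k\times\cdots\times g^k$. Then $f$ is strongly primitive, of entropy $n\log\eps$.
\end{proposition}

\begin{proof}
By the facts recalled in the Introduction, $d_p(f)=\eps^{\min(p,\,2n-p)}$. This gives the entropy.

Suppose that an iterate of $f$ preserves a dominant map $X\dashrightarrow B$ with $0<\dim B<2n$. Replacing $k$ by a multiple, we may assume that this iterate is $f^k$. Let ${\mathcal F}\subset T_{S^n}$ be the saturated subsheaf tangent to the fibers of $S^n\dashrightarrow X\dashrightarrow B$. It has rank $2n-\dim B$, and it is invariant under $G$ and under $g^k\times\cdots\times g^k$.

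Write $c_1({\mathcal F})=\sum{\rm pr}_i^*\xi_i$ with $\xi_i\in H^2(S,\Z)$. Each $\xi_i$ is fixed by $(g^k)^*$, so $\xi_i\cdot x=0$ by Theorem \ref{k3} (1)(c). Hence, for the ample class $H=\sum{\rm pr}_i^*x$,
$$c_1({\mathcal F})\cdot H^{2n-1}=0.$$

Equip $S^n$ with the product of the Ricci-flat metrics in the class $x$. Then $T_{S^n}$ is a Hermite--Einstein bundle of slope zero. A saturated subsheaf of a Hermite--Einstein bundle which has the same slope is a parallel subbundle (\cite{Kob}, Chapter V, \S8). The holonomy group is ${\rm SU}(2)^n$, and the bundles ${\rm pr}_i^*T_S$ correspond to pairwise non-isomorphic irreducible representations. Therefore
$${\mathcal F}=\bigoplus_{i\in\Sigma}{\rm pr}_i^*T_S$$
for a nonempty proper subset $\Sigma\subset\{1,\dots,n\}$. This subset is stable under $G$, contrary to transitivity.
\end{proof}

Next we treat dimension four. Let $\tau(y_1,y_2)=(y_2,y_1)$, and let
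$$\Gamma:=\langle\tau,\ \iota\times\iota\rangle\simeq(\Z/2)^2$$
act on $S^2$. The element $\iota\times\iota$ is free. The other two involutions fix the diagonal and the graph of $\iota$ respectively, and these two surfaces are disjoint. Blow them up, and let $Y$ be the quotient of the blow-up by $\Gamma$.

Then $Y$ is smooth, and it is a crepant resolution of $S^2/\Gamma$. It is simply connected by Theorem \ref{armstrong}. The $\Gamma$-invariant holomorphic forms on $S^2$ are spanned by $1$ and the volume form. So $Y$ is a Calabi--Yau fourfold. It is the universal cover of the Hilbert square of the Enriques surface $S/\iota$, considered in \cite{OS} and \cite{Og2}.

\begin{proposition}\label{fourfold}
The automorphism $g\times\iota g$ of $S^2$ induces a free automorphism $g_Y$ of $Y$.
\end{proposition}

\begin{proof}
The map $g\times\iota g$ commutes with $\iota\times\iota$, conjugates $\tau$ to $(\iota\times\iota)\tau$, and exchanges the two centers of the blow-up. So it induces an automorphism $g_Y$. The four elements of the coset $(g\times\iota g)\Gamma$ send $(y_1,y_2)$ to
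$$(gy_1,\iota gy_2),\qquad(\iota gy_1,gy_2),\qquad(gy_2,\iota gy_1),\qquad(\iota gy_2,gy_1).$$
A fixed point of one of the first two gives a fixed point of $g$. A fixed point of one of the last two satisfies $y_1=\iota g^2y_1$. Both are excluded by Theorem \ref{k3} (1)(b). So the induced automorphism of $S^2/\Gamma$ is free, and hence so is $g_Y$.
\end{proof}

The passage to higher dimensions rests on the following construction. Let $m$ be a positive integer with $m\not\equiv2\pmod4$. Write $m=2^jm'$ with $m'$ odd, so that $j\ne1$. Consider the ring
$$P:=\Z/m'\times{\mathbf F}_{2^j},$$
where the second factor is omitted if $j=0$. Put $c=(-1,c_0)$ with $c_0\in{\mathbf F}_{2^j}\setminus\{0,1\}$. Both $c$ and $c-1$ are units of $P$. For a variety $Z$, the additive group $P$ acts on $Z^P=Z^m$ by $(\tau_\beta y)_i=y_{i+\beta}$.

\begin{lemma}\label{coset}
Let $h$ be a free automorphism of $Z$. Then the automorphism $\widetilde h$ of $Z^P$ given by $(\widetilde hy)_i=h(y_{ci})$ induces a free automorphism of $Z^P/P$.
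\end{lemma}

\begin{proof}
We have $\tau_\beta\widetilde h=\widetilde h\tau_{c\beta}$, so $\widetilde h$ descends to the quotient. A fixed point on the quotient gives $y\in Z^P$ and $\beta\in P$ with $\widetilde h\tau_\beta y=y$, that is,
$$h(y_{ci+\beta})=y_i\qquad\text{for all }i\in P.$$
Since $c-1$ is a unit, there is an index $i$ with $ci+\beta=i$. Then $h(y_i)=y_i$, a contradiction.
\end{proof}

We can now finish the proof of Theorem \ref{main} (2). Let $d=2n$, and set
$$(Z,h,m):=\begin{cases}(S,\,g,\,n)&\text{if }n\not\equiv2\pmod4,\\(Y,\,g_Y,\,n/2)&\text{if }n\equiv2\pmod4.\end{cases}$$
In both cases $m\not\equiv2\pmod4$. By Lemma \ref{coset}, $V:=Z^P/P$ has a free automorphism. Let $X\to V$ be a functorial resolution of singularities. The automorphism lifts to an automorphism $f$ of $X$, which is again free. For $d=4$ we have $X=Y$.

Every $\tau_\beta$ fixes the small diagonal, so $V$ is simply connected by Theorem \ref{armstrong}. Resolving quotient singularities does not change the fundamental group (\cite{Kol}, Theorem 7.8). Hence $X$ is simply connected.

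The variety $X$ is birational to $S^n/G$, where $G=P$ in the first case and $G=\Gamma^P\rtimes P$ in the second. This group permutes the $n$ factors transitively. If $k$ is even and $c^k=1$, then $f^k$ is induced by $g^k\times\cdots\times g^k$. By Proposition \ref{primitive}, $f$ is strongly primitive, of entropy $n\log\eps$. This proves Theorem \ref{main} (2).

\begin{remark}
The variety $V$ is itself a minimal Calabi--Yau variety. This is clear for $m=1$. If $m\ge3$, then $d\ge6$. At any of its fixed points, an element of $P$ of order $e>1$ has each $e$-th root of unity as an eigenvalue with multiplicity $d/e$. Its age is $d(e-1)/2e>1$, so $V$ is terminal by the Reid--Tai criterion. The volume form of $Z^P$ is invariant because $\dim Z$ is even.
\end{remark}

\section{Calabi--Yau manifolds with a free automorphism of positive entropy}

We deduce Theorem \ref{main} (3) from a more precise statement. The underlying manifolds come from the inductive construction of Cynk and Hulek \cite{CH}.

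\begin{theorem}\label{cy}
For every $d\ge2$, there is a Calabi--Yau manifold $M_d$ of dimension $d$ with commuting automorphisms $\iota_d$ and $g_d$ such that $\iota_d$ is an involution whose fixed locus is a nonempty smooth divisor, and $g_d$ is free of entropy $\log\eps$.
\end{theorem}

\begin{proof}
For $d=2$, take $(S',\iota',g')$ from Theorem \ref{k3} (2). Assume that $(M_d,\iota_d,g_d)$ is given, and let $D$ be the fixed divisor of $\iota_d$. Since $\iota_d$ fixes a divisor, it acts by $-1$ on the volume form $\omega$.

Let $C=\C/\Omega$ be an elliptic curve, with coordinate $v$. Put $\theta=\iota_d\times(-1)$ on $M_d\times C$. Its fixed locus $D\times C[2]$ is smooth of codimension two. Blow it up, and let $M_{d+1}$ be the quotient of the blow-up by $\theta$. This is a smooth crepant resolution of $(M_d\times C)/\theta$.

The $\theta$-invariant holomorphic forms on $M_d\times C$ are spanned by $1$ and $\omega\wedge dv$. Moreover, $M_{d+1}$ is the quotient of a blow-up of $M_d\times\C$ by the group generated by the maps
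$$(y,v)\mapsto(\iota_dy,\lambda-v),\qquad\lambda\in\Omega.$$
Each of these has fixed points, because $D\ne\emptyset$. By Theorem \ref{armstrong}, $M_{d+1}$ is simply connected. So it is a Calabi--Yau manifold.

Let $\iota_{d+1}$ be the involution induced by $\iota_d\times1$. Away from the exceptional divisor, its fixed locus is the image of $(D\times C)\cup(M_d\times C[2])$, which is a nonempty smooth divisor there. Near a point of $D\times C[2]$, choose coordinates in which $\iota_d$ changes the sign of one coordinate $u$, and $-1$ changes the sign of $v$. In the two charts of $M_{d+1}$, the pair $(u,v)$ is replaced by $(u^2,v/u)$ and by $(v^2,u/v)$. In each chart, $\iota_{d+1}$ changes only the sign of the second of these coordinates. So its fixed locus is a smooth divisor everywhere.

Choose a point $t\in C$ of order two. The map
$$\gamma(y,v):=(g_dy,\ t-v)$$
commutes with $\theta$ and with $\iota_d\times1$. It induces an automorphism $g_{d+1}$ of $M_{d+1}$, which commutes with $\iota_{d+1}$ and has the same entropy as $g_d$. The map $\gamma$ is free because $g_d$ is free. The map
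$$\theta\gamma(y,v)=(\iota_dg_dy,\ v-t)$$
is free because $t\ne0$. Hence $g_{d+1}$ is free, and the induction is complete.
\end{proof}

\begin{remark}\label{odd}
For $d\ge3$, the automorphism $g_d$ preserves the fibration over $C/\pm1$, so it is not primitive. Our examples therefore say nothing about primitive automorphisms in odd dimension. Also, the varieties in Theorem \ref{main} (2) are dominated by products of K3 surfaces, although no iterate of $f$ has a lower dimensional factor. We make no claim about the stronger requirement that $f$ stay primitive on every generically finite equivariant cover.
\end{remark}

\begin{remark}
For birational maps, parity causes no difficulty. Let $W\subset({\mathbf P}^1)^{d+1}$, $d\ge3$, be a general hypersurface of multidegree $(2,\dots,2)$. Let $s_i$ be the covering involution which changes only the $i$-th coordinate. Oguiso \cite{Og3} shows that the Coxeter element $s_1\cdots s_{d+1}$ is a primitive birational map. We observe that the closure of its graph misses the diagonal. Indeed, each coordinate is changed only once. So if $(y,y)$ lay in this closure, it would lie in the closure of the graph of every $s_i$. Then all partial derivatives of the equation of $W$ would vanish at $y$, contradicting smoothness.
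\end{remark}

\end{document}
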